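\documentclass[11pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\calO}{\mathcal{O}}
\newcommand{\mf}{\mathfrak}
\newcommand{\wt}{\widetilde}
\newcommand{\ab}{\mathrm{ab}}
\newcommand{\tors}{\mathrm{tors}}
\newcommand{\Qab}{\Q^{\ab}}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Cl}{Cl}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Maps}{Maps}
\DeclareMathOperator{\Tr}{Tr}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{ex}[thm]{Example}
\theoremstyle{remark}
\newtheorem*{rem}{Remark}

\title{Torsion Fields of Abelian Varieties Have Trivial Class Group}
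\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Brumer proved in 1981 that the field generated by the torsion points of the multiplicative group has a very large class group, an infinite direct sum of copies of $\Q/\Z$. We settle the corresponding problem for abelian varieties, where the answer is the opposite. For every nonzero abelian variety $A$ over a number field $K$, the field $K(A_{\tors})$ has trivial class group, and all of its ray class groups are trivial as well. Thus its ring of integers is a B\'ezout domain of stable range one. The result follows from a general criterion involving products of two complex conjugations, which also applies to Kummer towers.
\end{abstract}

\maketitle

\section{Introduction and Statement of Results}

Fix an algebraic closure $\overline{\Q}$ of $\Q$, and write $G_k$ for the absolute Galois group of a subfield $k$. A nonzero abelian variety $A$ over a number field $K$ gives a representation
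\[
\rho_A\colon G_K\rightarrow \GL_{2\dim A}(\widehat{\Z})
\]
on its torsion points. The kernel of $\rho_A$ cuts out the \emph{torsion field} $K(A_{\tors})$. By the Weil pairing, this field contains the field $\Qab$ generated by all roots of unity.

The class group of an algebraic extension $L$ of $\Q$ is
\[
\Cl(L):=\varinjlim_{k}\Cl(k),
\]
where $k$ runs over the number fields in $L$. It vanishes exactly when every finitely generated ideal of the ring of integers $\calO_L$ is principal, that is, when $\calO_L$ is a B\'ezout domain. Enlarging a number field can make old ideals principal, but it also creates new ideal classes, and it is not clear in advance which effect prevails.

In \cite{brumer}, Brumer showed that $\Cl(\Qab)$ is a countably infinite direct sum of copies of $\Q/\Z$. By taking norms, one sees that $\Cl(K\Qab)$ is infinite for every number field $K$. In the other direction, Gras \cite{gras} studied the ideals that become principal after composition with abelian extensions, and Kurihara \cite{kurihara} proved that the maximal real subfield of $\Qab$ has trivial class group. Bosca \cite{bosca} then proved a conjecture of Gras: if an infinite place of a number field $k$ splits completely in a finite extension $F$, then every ideal of $F$ becomes principal in $Fk^{\ab}$. Jaulent \cite{jaulent} extended this to tame ray classes.

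These results leave the problem of computing $\Cl(K(A_{\tors}))$. Bosca's theorem shows that $\Cl(L)=0$ whenever $L$ contains $k^{\ab}$ for a number field $k$ with a complex place, and this covers elliptic curves with complex multiplication. It does not cover any other elliptic curve $E$. Indeed, such a field $k$ has a $\Z_p^2$-extension, and Serre's open image theorem \cite{serre} prevents that extension from lying in $K(E_{\tors})$. To our knowledge, the class group of the torsion field has not been determined for any elliptic curve without complex multiplication.

We solve the problem for all abelian varieties, and for ray classes of arbitrary modulus. Call $L$ \emph{ray principal} if, for every integer $M\geq 1$, every number field $k\subset L$ and every fractional ideal $\mf{a}$ of $k$ prime to $M$, there is an $\alpha\in L$ with
\[
\mf{a}\calO_L=\alpha\calO_L\qquad\text{and}\qquad |\alpha-1|_v\leq |M|_v\quad\text{for all } v\mid M.
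\]
Call an element of $G_{\Q}$ \emph{dihedral} if it has the form $(c'c)^m$, where $c$ and $c'$ are complex conjugations and $m\geq 1$. We first prove an abstract criterion.

\begin{thm}\label{criterion}
Let $L$ be a Galois extension of a number field $K$, and assume the following.
\begin{enumerate}
\item $L$ contains $\Qab$.
\item\label{dihedral} For every prime $p$, there is a dihedral element of $G_K$ whose image in $\Gal(L/K)$ has order divisible by $p^\infty$.
\end{enumerate}
Then every algebraic extension of $L$, including $L$ itself, is ray principal.
\end{thm}

\begin{rem}
In condition (\ref{dihedral}), the order is a supernatural number. The condition asks that the orders of the element on the finite Galois subextensions of $L/K$ be divisible by arbitrarily high powers of $p$.
\end{rem}

Condition (\ref{dihedral}) can be checked on the $p$-adic Tate module, and this gives our main result.

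\begin{thm}\label{main}
Let $A$ be a nonzero abelian variety over a number field $K$. Then $K(A_{\tors})$ and all of its algebraic extensions are ray principal. In particular, $\Cl(K(A_{\tors}))=0$.
\end{thm}

\begin{cor}\label{ring}
Let $\calO$ be the ring of integers of $K(A_{\tors})$.
\begin{enumerate}[(i)]
\item Every finitely generated ideal of $\calO$ is principal.
\item For every nonzero ideal $J$, the map $\calO^\times\to(\calO/J)^\times$ is surjective.
\item For all $a,b\in\calO$, there is an $x\in\calO$ such that $a+xb$ generates the ideal $(a,b)$. In particular, $\calO$ has stable range one.
\end{enumerate}
\end{cor}

The difference between the multiplicative group and an elliptic curve is already visible on a single ideal.

\begin{ex}\label{quadratic}
A prime of $\Q(\sqrt{-23})$ above $2$ does not become principal in $\Qab$. It becomes principal in $\Q(E_{\tors})$ for every elliptic curve $E/\Q$.
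\end{ex}

The criterion is not limited to abelian varieties.

\begin{ex}\label{kummer}
The field $\Qab(2^{1/n}:n\geq 1)$ is ray principal.
\end{ex}

Our starting point is the method of Gras, Kurihara and Bosca. One represents a class by a prime above an auxiliary rational prime $q$, makes $q$ highly ramified, and bounds the invariant ideal classes by genus theory. The bound requires the global units to nearly generate the relevant part of the multiplicative group modulo $q$. If $q$ splits completely in a totally imaginary field, there are only about half as many units as are needed. The new ingredient is the choice of Frobenius element at $q$: we take the product of a dihedral element and an automorphism of an auxiliary cyclic field. A complex conjugation inverts the dihedral element, and this supplies enough units (Lemma \ref{enough}).

We prove Theorem \ref{criterion} in Section \ref{sec:criterion} and deduce the other results in Section \ref{sec:torsion}. The final section discusses the limits of the criterion.

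\section{The Criterion}\label{sec:criterion}

Throughout this section, we fix a prime $p$ and a perfect square $M$ divisible by $2p$. For an algebraic number $\alpha$, we write $\alpha\equiv 1$ to mean that the \emph{strict} inequality $|\alpha-1|_v<|M|_v$ holds at every place $v\mid M$. This condition is preserved by field extensions, Galois conjugation and norms.

Let $k$ be a number field containing $i=\sqrt{-1}$. The fractional ideals of $k$ prime to $M$, modulo the principal ideals $(\alpha)$ with $\alpha\equiv1$, form the ray class group of modulus $M\prod_{\mf{p}\mid M}\mf{p}$. We let $R(k)$ be its $p$-primary part, written additively, and we let $[\mf{a}]\in R(k)$ be the $p$-primary component of the class of $\mf{a}$. We let $H(k)$ be the corresponding class field. For $h\in G_k$, we let $[h]\in R(k)$ be the class whose Artin symbol is $h|_{H(k)}$.

For an infinite algebraic extension $\Lambda$ of $\Q(i)$, put $R(\Lambda)=\varinjlim_{k\subset\Lambda}R(k)$. A class \emph{dies in $\Lambda$} if its image in $R(\Lambda)$ is zero.

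\subsection{Ray classes in cyclotomic towers}
Let $r\nmid M$ be a prime, and let $\Omega$ be the field generated by all roots of unity of order prime to $r$.

\begin{lemma}\label{divisible}
If $\Lambda$ is a finite extension of $\Omega$, then $R(\Lambda)$ is divisible.
\end{lemma}

\begin{proof}
A given class comes from a number field $k\subset\Lambda$ containing $i$ and $\mu_p$. By the Chebotarev density theorem, it equals $[\mf{q}]$ for a prime $\mf{q}$ of degree one, lying over a rational prime $q\nmid rM$ that is unramified in $k$. Then $p\mid q-1$. In $k(\mu_q)\subset\Lambda$, the ideal $\mf{q}$ becomes a $(q-1)$-th power.
\end{proof}

If $\Lambda'/\Lambda$ is a finite extension, the norm maps at sufficiently large finite levels define a map $N\colon R(\Lambda')\to R(\Lambda)$.

\begin{lemma}\label{norm}
Let $\Lambda$ be a finite extension of $\Omega$, and let $\Lambda'/\Lambda$ be cyclic of $p$-power degree. For every $e\geq0$, the norm maps $R(\Lambda')[p^e]$ onto $R(\Lambda)[p^e]$.
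\end{lemma}

\begin{proof}
Let $\sigma$ generate $\Gal(\Lambda'/\Lambda)$. We first show that every $\alpha\in\Lambda$ with $\alpha\equiv1$ is the norm of some $\beta\in\Lambda'$ with $\beta\equiv1$. Descend $\Lambda'/\Lambda$ to a cyclic extension $k'/k$ of number fields with the same group, where $i,\alpha\in k$. Put $k_j=k(\mu_{M^j})\subset\Lambda$ and $k_j'=k'k_j$.

The cyclic algebra attached to $k'/k$ and $\alpha$ has $p$-power order in the Brauer group. It has finitely many nonzero local invariants, all at finite places. The local degrees of $k_j/k$ at these places become divisible by any given power of $p$. So for large $j$ the algebra splits over $k_j$, and $\alpha=N\beta_0$ for some $\beta_0\in k_j'$.

Now let $\ell\mid M$ be prime. By a theorem of Tate \cite[\S3.2]{tate}, the valuation of the different of $k'(\mu_{\ell^j})/k(\mu_{\ell^j})$ at the places above $\ell$, normalized by $v(\ell)=1$, tends to $0$. The same holds for $k_j'/k_j$, because roots of unity of order prime to $\ell$ generate unramified extensions.

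Let $w\mid v$ be places of $k_j'$ and $k_j$ above $\ell$. The trace of the ring of integers at $w$ is an ideal whose valuation is at most that of the different. Since $\ell^2\mid M$, the logarithm and exponential are inverse isometries in the range under consideration, and $v(\log\alpha)>v(M)$. For large $j$ we can therefore write $\log\alpha=\Tr x$ with $w(x)>w(M)$, and then $\alpha$ is the local norm of $\exp x$. Doing this at one $w$ above each $v\mid M$, and taking the component $1$ at the others, we obtain
\[
u\in\prod_{w\mid M}(k'_{j})_w^\times\qquad\text{with}\qquad u\equiv1,\quad Nu=\alpha.
\]
By Hilbert's Theorem 90, we have $\beta_0/u=\gamma^{\sigma-1}$ for some $\gamma$ in this product. If $\gamma_0\in k_j'$ is sufficiently close to $\gamma$, then $\beta=\beta_0\gamma_0^{1-\sigma}$ satisfies $\beta\equiv1$ and $N\beta=\alpha$.

Next, suppose that a class in $R(\Lambda')$ has norm zero. At some finite level, it is represented by an ideal $\mf{b}$ with $N\mf{b}=(\alpha)$ and $\alpha\equiv 1$. With $\beta$ as above, the ideal $\mf{b}\beta^{-1}$ has norm $(1)$, so it equals $\mf{c}^{\sigma-1}$ for an ideal $\mf{c}$ prime to $M$. Hence
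\[
\ker N=(\sigma-1)R(\Lambda'),
\]
and this group is divisible by Lemma \ref{divisible}. The map $N$ is surjective, since its image contains $[\Lambda':\Lambda]R(\Lambda)=R(\Lambda)$. A surjection with divisible kernel is surjective on $p^e$-torsion.
\end{proof}

\subsection{Units modulo an auxiliary prime}\label{setup}
We now fix a dihedral element $\varphi=(c'c)^m$ and a power $d>1$ of $p$. Note that
\[
c\varphi c^{-1}=\varphi^{-1}\qquad\text{and}\qquad \varphi|_{\Qab}=1.
\]
We assume that the prime $r$ satisfies $r\equiv1\pmod{2d}$. Let $C_0$ be the subfield of $\Q(\mu_r)$ of degree $d$, which is totally real, and let $\delta$ generate $\Gal(C_0/\Q)$.

Call a number field $F$ \emph{admissible} if it contains $i$, is unramified at $r$, and is stable under $\varphi$, with $\varphi|_F$ of order $d$. We do not assume that $F$ is Galois over $\Q$. The compositum of an admissible field with a number field contained in $\Omega$ is again admissible.

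Let $F$ be admissible, with Galois closure $\wt{F}$ over $\Q$, and put
\[
F'=FC_0,\qquad \wt{F}'=\wt{F}C_0,\qquad \Delta=\Gal(\wt{F}'/\Q).
\]
The prime $r$ is totally ramified in $C_0$ and unramified in $\wt{F}\Omega$, so these two fields are linearly disjoint. In particular, $\Delta=\Gal(\wt{F}/\Q)\times\langle\delta\rangle$. Put
\[
s=(\varphi|_{\wt{F}},\delta)\in\Delta,\qquad \nu=\sum_{t\in\langle\delta^2\rangle}t.
\]
Let $\Sigma$ be the set of elements of $G_{\Q}$ that fix $\mu_{p^\infty}$ and restrict to $s$ on $\wt{F}'$. It is nonempty by the same disjointness. The element $s$ restricts to an automorphism of $F'$ of order $d$, so $g^d\in G_{F'}$ for every $g\in\Sigma$.

Let $U$ be the group of units $u$ of $\wt{F}'$ with $u\equiv1$, and let
\[
P=\Maps(\Delta/\langle s\rangle,\Z_p),
\]
with $\Delta$ acting by left translation.

\begin{lemma}\label{enough}
There is a $\Delta$-equivariant map $U\otimes\Q_p\to P\otimes\Q_p$ whose composite with the projection to $(P/\nu P)\otimes\Q_p$ is surjective.
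\end{lemma}

\begin{proof}
By semisimplicity, it suffices to compare the multiplicities of the irreducible representations of $\Delta$ over $\overline{\Q}_p$. These have the form $\tau\otimes\chi$, with $\tau$ a representation of $\Gal(\wt{F}/\Q)$ and $\chi$ a character of $\langle\delta\rangle$. Only those with $\chi^2\neq1$ occur in $P/\nu P$. The multiplicity of such a representation is
\[
\dim(\tau\otimes\chi)^{s}=\dim\ker(\tau(\varphi)-\zeta),\qquad \zeta=\chi(\delta)^{-1}.
\]
By Dirichlet's unit theorem, $(U\otimes\Q)\oplus\Q$ is the permutation representation on $\Delta/\langle c\rangle$. Since $c$ fixes $C_0$ and $\chi\neq1$, the multiplicity of $\tau\otimes\chi$ in $U\otimes\overline{\Q}_p$ is $\dim\tau^{c}$.

Now $c$ carries the $\zeta$-eigenspace of $\varphi$ to the $\zeta^{-1}$-eigenspace, and $\zeta\neq\zeta^{-1}$. So $x\mapsto x+cx$ embeds the $\zeta$-eigenspace in $\tau^c$, which gives the required inequality.
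\end{proof}

The next step is to realize such a map by reducing units modulo a prime. We use a standard fact from Kummer theory (see \cite[Chapter V]{lang}): if $k$ is a number field and $U\subset k^\times$ is finitely generated, then the Kummer map
\[
\kappa\colon G_{k(\mu_{p^\infty})}\to\Hom(U,\Z_p(1)),\qquad
\kappa(h)(u)=\bigl(h(u^{1/p^n})/u^{1/p^n}\bigr)_n,
\]
has open image. We fix an identification of $\Z_p(1)$ with $\Z_p$.

\begin{prop}\label{prime}
For each $g\in\Sigma$ there is a constant $B$ with the following property. For every $n\geq1$, there are a rational prime $q\nmid M$, unramified in $F'$, and a prime $\mf{q}\mid q$ of $F'$ such that:
\begin{enumerate}[(i)]
\item $q\equiv1\pmod{p^n}$;
\item $[\mf{q}]=[g^d]$ in $R(F')$;
\item the quotient $T$ of $(\calO_{F'}/q)^\times$ by the $p^n$-th powers and the images of the units $u\equiv1$ of $F'$ satisfies $\#(T/\nu T)\leq B$.
\end{enumerate}
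\end{prop}

\begin{proof}
Let $f$ be the order of $s$ in $\Delta$. Since $g$ commutes with $g^f$ and fixes $\mu_{p^\infty}$, the homomorphism $\kappa(g^f)\colon U\to\Z_p$ is $s$-invariant. It therefore defines a $\Delta$-equivariant map
\[
\Phi_g\colon U\otimes\Z_p\to P,\qquad \Phi_g(u)(t)=\kappa(g^f)(t^{-1}u).
\]
By Frobenius reciprocity, the same formula identifies $\Hom(U,\Q_p)^s$ with $\Hom_\Delta(U\otimes\Q_p,P\otimes\Q_p)$.

Let $\wt{H}$ be a finite Galois extension of $\Q$ containing $\wt{F}'$ and $H(F')$. For $h\in G_{\wt{H}(\mu_{p^\infty})}$, we have $hg\in\Sigma$ and $[(hg)^d]=[g^d]$. The identity
\begin{equation}\label{power}
(hg)^j=h\,(ghg^{-1})\cdots(g^{j-1}hg^{1-j})\,g^j
\end{equation}
with $j=f$ gives
\[
\kappa((hg)^f)=\kappa(g^f)+\sum_{a=0}^{f-1}\kappa(h)\circ s^{-a}.
\]
As $h$ varies, $\kappa(h)$ runs over an open subgroup of $\Hom(U,\Z_p)$. Hence $\kappa((hg)^f)$ runs over a nonempty $p$-adically open subset of $\Hom(U,\Q_p)^s$, and such a subset is Zariski dense. The maps with the surjectivity property of Lemma \ref{enough} form a nonempty Zariski open set. After replacing $g$ by a suitable $hg$, we may therefore assume that
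\[
B:=\#\bigl(P/(\nu P+\operatorname{im}\Phi_g)\bigr)
\]
is finite.

Now fix $n$. By the Chebotarev density theorem, the field $\wt{H}(\mu_{p^n},U^{1/p^n})$, which is Galois over $\Q$, has an unramified prime with residue characteristic $q\nmid M$ whose Frobenius element is the restriction of $g$. Let $\wt{\mf{q}}$ and $\mf{q}$ be the primes of $\wt{F}'$ and $F'$ below it. Since $g$ fixes $\mu_{p^n}$, we have (i). The prime $\mf{q}$ has residue degree $d$ and Frobenius element $g^d$, which gives (ii).

The residue field of $\wt{\mf{q}}$ has $q^f$ elements. Sending $x$ to the function
\[
t\longmapsto (t^{-1}x)^{(q^f-1)/p^n}\bmod\wt{\mf{q}}
\]
identifies $(\calO_{\wt{F}'}/q)^\times\otimes\Z/p^n\Z$ with $P/p^nP$ as a $\Delta$-module. Since $g^f$ is the Frobenius element at $\wt{\mf{q}}$, a unit $u\in U$ is sent to $\Phi_g(u)$ modulo $p^n$. This proves the analogue of (iii) for $\wt{F}'$.

Finally, the norm $(\calO_{\wt{F}'}/q)^\times\to(\calO_{F'}/q)^\times$ is surjective because $q$ is unramified. It commutes with $\delta$ and carries $U$ into the units $u\equiv1$ of $F'$. So (iii) follows.
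\end{proof}

\subsection{Genus theory}
We keep the notation of Section \ref{setup}.

\begin{prop}\label{genus}
For every $g\in\Sigma$, the class $(\delta^2-1)[g^d]\in R(F')$ dies in $F\Qab$.
\end{prop}

\begin{proof}
Let $B$ be as in Proposition \ref{prime}, and choose $n$ with
\[
p^n\geq d\cdot B\cdot\#R(F').
\]
Let $q$, $\mf{q}$ and $T$ be given by that proposition. Let $C$ be the subfield of $\Q(\mu_q)$ of degree $p^n$, and put $F''=F'C$. The extension $F''/F'$ is totally ramified at the primes above $q$ and unramified elsewhere. Its Galois group $\Gamma$ is cyclic of order $p^n$, and $\Gal(F''/F)=\Gamma\times\langle\delta\rangle$. Put $X=R(F'')$. We first bound $X_\Gamma/\nu X_\Gamma$.

Let $Z$ be the largest subfield of $H(F'')$ that is abelian over $F'$, and put $Y=\Gal(Z/F')$. Since $\Gamma$ is cyclic, $\Gal(Z/F'')=X_\Gamma$. We thus have an exact sequence of $\langle\delta\rangle$-modules
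\begin{equation}\label{sequence}
0\to X_\Gamma\to Y\to\Gamma\to0.
\end{equation}

The extension $Z/F'$ is unramified outside $qM$. At a place dividing $M$, the extension $F''/F'$ is unramified, so the local norm is surjective on each group of higher units. Hence the local units $\equiv1$ have trivial Artin symbol in $Y$. At a place dividing $q$, the extension $Z/F''$ is unramified, so the inertia group in $Y$ is tame of order $p^n$. Class field theory now gives a $\delta$-equivariant map $T\to Y$ whose cokernel is a quotient of $R(F')$. Therefore
\[
\#(Y/\nu Y)\leq B\cdot\#R(F').
\]
On the cyclic group $\Gamma$, the element $\nu$ acts as multiplication by a divisor of $d$, so its kernel there has order at most $d$. The snake lemma applied to \eqref{sequence} yields
\[
\#(X_\Gamma/\nu X_\Gamma)\leq d\cdot B\cdot \#R(F')\leq p^n.
\]

Put $D=(\delta^2-1)X$. This is a quotient of $X/\nu X$, because $(\delta^2-1)\nu=0$. The invariants and coinvariants of a cyclic group on a finite module have the same order, so
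\[
\#D^\Gamma=\#D_\Gamma\leq\#(X_\Gamma/\nu X_\Gamma)\leq p^n.
\]
In particular, $p^n$ kills $D^\Gamma$. Write $\mf{q}\calO_{F''}=\mf{Q}^{p^n}$. The prime $\mf{Q}$ is fixed by $\Gamma$, so $(\delta^2-1)[\mf{Q}]\in D^\Gamma$. The image of $(\delta^2-1)[\mf{q}]$ in $X$ is therefore
\[
p^n(\delta^2-1)[\mf{Q}]=0.
\]
Since $[\mf{q}]=[g^d]$ and $F''\subset F\Qab$, the proposition follows.
\end{proof}

By varying $g$, we obtain a statement about all classes in the tower $F'\Omega$. The automorphisms $\varphi$ and $\delta$ act on this field, fixing $\Omega$, and they generate a group isomorphic to $(\Z/d\Z)^2$. Put
\[
S=\sum_{a=0}^{d-1}(\varphi\delta)^a.
\]

\begin{cor}\label{dies}
Every element of $(\delta^2-1)S\cdot R(F'\Omega)$ dies in $F\Qab$.
\end{cor}

\begin{proof}
Let $y\in R(F'\Omega)$. After composing $F$ with a number field in $\Omega$, we may assume that $y\in R(F')$. We claim that, after one more such enlargement, $y=[h]$ for some $h\in G_{\wt{F}'(\mu_{p^\infty})}$.

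Suppose that $p^by=0$. Choose a prime $r_1\nmid M$, unramified in $F'$, with $r_1\equiv1\pmod{p^b}$. Let $C_1\subset\Omega$ be the subfield of $\Q(\mu_{r_1})$ of degree $p^b$. Ramification at $r_1$ shows that $C_1$ is linearly disjoint from $\wt{F}'(\mu_{p^\infty})$. Hence
\[
H(F'C_1)\cap \wt{F}'C_1(\mu_{p^\infty})=WC_1
\]
for an abelian $p$-extension $W/F'$ contained in $\wt{F}'(\mu_{p^\infty})$.

The extension $W/F'$ is unramified above $r_1$. At all other places $F'C_1/F'$ is unramified, so $W/F'$ and $WC_1/F'C_1$ have the same local conductors there. Thus $W\subset H(F')$. Under $\Gal(WC_1/F'C_1)\cong\Gal(W/F')$, the Artin symbol of the image of $y$ corresponds to that of its norm $p^by=0$. So the image of $y$ lies in $\Gal(H(F'C_1)/WC_1)$, which is the image of $G_{\wt{F}'C_1(\mu_{p^\infty})}$. Replacing $F$ by $FC_1$ proves the claim.

Now take any $g\in\Sigma$. Then $hg\in\Sigma$, and \eqref{power} with $j=d$ gives
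\[
Sy=[(hg)^d]-[g^d].
\]
Apply Proposition \ref{genus} to $hg$ and to $g$.
\end{proof}

\subsection{Proof of Theorem \ref{criterion}}
The hypotheses remain true when $K$ and $L$ are composed with a number field, since we may replace each dihedral element by a power. It therefore suffices to show that $L$ is ray principal. Ray class groups are finite, and those of modulus $M_0$ are quotients of the ones defined above for $M=(2pM_0)^2$. So it is enough to prove that $R(L)=0$ for our fixed $p$ and $M$.

Let $k\subset L$ be a number field containing $K(i)$, and let $x\in R(k)$ satisfy $p^ex=0$. Put $d=p^{e+1}$. By condition (\ref{dihedral}), there is a dihedral element $\varphi\in G_k$ whose order on $L$ is divisible by $p^\infty$. Choose a finite Galois extension $F/k$ in $L$ on which the order of $\varphi$ is divisible by $d$. After replacing $\varphi$ by a power, this order is exactly $d$. Let $F_0\supset k$ be the fixed field of $\varphi$ in $F$.

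Choose a prime $r\nmid M$, unramified in $F$, with $r\equiv1\pmod{2d}$. Then $F$ is admissible. The tower
\[
F_0\Omega\subset F\Omega\subset F'\Omega
\]
consists of two cyclic extensions of degree $d$, and
\[
\Gal(F'\Omega/F_0\Omega)=\langle\varphi\rangle\times\langle\delta\rangle=\langle\varphi\delta\rangle\times\langle\delta\rangle.
\]
By two applications of Lemma \ref{norm}, the image of $x$ in $R(F_0\Omega)$ is the norm of a class $y\in R(F'\Omega)$ with $p^ey=0$. The image of $x$ in $R(F'\Omega)$ is then
\[
(1+\delta+\cdots+\delta^{d-1})Sy.
\]
Modulo $\delta^2-1$, the element $1+\delta+\cdots+\delta^{d-1}$ of $\Z[\langle\delta\rangle]$ is congruent to $d$ if $p$ is odd, and to $\frac{d}{2}(1+\delta)$ if $p=2$. Both are divisible by $p^e$, so they kill $Sy$. Hence the image of $x$ lies in $(\delta^2-1)S\cdot R(F'\Omega)$. By Corollary \ref{dies}, the class $x$ dies in $F\Qab\subset L$. \hfill\qed

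\section{Torsion Fields of Abelian Varieties}\label{sec:torsion}

\subsection{Checking condition (\ref{dihedral})}
We use the following theorem of Faltings \cite{faltings}. If $A'$ is an abelian variety over a number field $k$, then every endomorphism of the rational Tate module $V_p(A')$ that commutes with $G_k$ lies in $\End_k(A')\otimes\Q_p$.

\begin{prop}\label{tatemodule}
Let $A$ be a nonzero abelian variety over a number field $K$, and let $p$ be a prime. Some dihedral element of $G_K$ acts on $V_p(A)$ with infinite order.
\end{prop}

\begin{proof}
Let $A'$ be the Weil restriction of $A$ from $K$ to $\Q$. Then $V=V_p(A')$ is the representation of $G_\Q$ induced from $V_p(A)$. The image $\mathcal{G}$ of $G_{\Q}$ in $\GL(V)$ is a compact $p$-adic Lie group. Let $\mf{g}\subset\End(V)$ be its Lie algebra. Fix an embedding $\overline{\Q}\subset\C$, and let $c$ be the resulting complex conjugation.

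We claim that $c$ does not centralize $\mf{g}$. If it did, it would commute with an open subgroup of $\mathcal{G}$, so by Faltings's theorem it would act through an element of $\End(A'_{\C})\otimes\Q_p$. On the other hand, $V=H_1(A'(\C),\Q)\otimes\Q_p$, and $c$ preserves $H_1(A'(\C),\Q)$. So $c$ would act through an element of $\End(A'_\C)\otimes\Q$. It would then be complex linear on $H_1(A'(\C),\R)$, which is the tangent space of $A'(\C)$ at the origin. But $c$ is an antilinear involution of this nonzero space, a contradiction.

Since $c^2=1$, there is a nonzero $\xi\in\mf{g}$ with $c\xi c^{-1}=-\xi$. After scaling $\xi$ by a high power of $p$, the element $\exp\xi$ lies in $\mathcal{G}$ and has infinite order. Choose $\gamma\in G_\Q$ acting as $\exp\xi$, and put $c'=\gamma c\gamma^{-1}$. Then $c'c$ acts on $V$ as
\[
\exp(\xi)\,c\,\exp(-\xi)\,c=\exp(2\xi).
\]

Some power $\varphi$ of $c'c$ fixes the Galois closure of $K$. It preserves each summand of
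\[
V=\bigoplus_{t\in G_\Q/G_K}t\,V_p(A),
\]
and has infinite order on at least one of them. For that $t$, the element $t^{-1}\varphi t$ is dihedral, lies in $G_K$, and has infinite order on $V_p(A)$.
\end{proof}

\subsection{Proof of Theorem \ref{main}}
The field $L=K(A_{\tors})$ is Galois over $K$ and contains $\Qab$. For each $p$, the element given by Proposition \ref{tatemodule} generates an infinite closed subgroup of $\GL_{2\dim A}(\Z_p)$. This group has an open pro-$p$ subgroup, so the order of the element is divisible by $p^\infty$. Theorem \ref{criterion} now applies. \hfill\qed

\subsection{Proof of Corollary \ref{ring}}
A finitely generated ideal of $\calO$ is extended from a number field, so (i) is the case $M=1$ of Theorem \ref{main}.

For (ii), choose a positive integer $M\in J$. A unit of $\calO/J$ and its inverse come from some number field, and units lift along surjections of finite rings. So the given unit is represented by some $z\in\calO$ prime to $M$. By Theorem \ref{main}, we have $z\calO=\alpha\calO$ with $\alpha\in1+M\calO$. Then $z/\alpha$ is a unit congruent to $z$ modulo $J$.

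For (iii), we may assume that $b\neq0$. Using (i), divide $a$ and $b$ by a generator of $(a,b)$, so that $(a,b)=\calO$. By (ii), the element $a$ is congruent to a unit modulo $b$. \hfill\qed

\subsection{Further examples}

\subsubsection{Proof of Example \ref{quadratic}}
Let $k=\Q(\sqrt{-23})$ and $\alpha=(3+\sqrt{-23})/2$. The prime $2$ splits in $k$. The element $\alpha$ has norm $8$ and is not divisible by $2$, so $(\alpha)=\mf{a}^3$ for a prime $\mf{a}\mid2$. No integer of $k$ has norm $2$, so the class of $\mf{a}$ has order $3$.

Suppose that $\mf{a}$ has a generator $y\in\Qab$. Then $u=y^3/\alpha$ is a unit, and $u/\bar{u}$ is a root of unity by Kronecker's theorem. Hence $\alpha/\bar\alpha$ has a cube root in $\Qab$. Since $\mu_3\not\subset k$, an irreducible polynomial of the form $t^3-a$ over $k$ has no root in an abelian extension of $k$. So $\alpha/\bar\alpha$ is a cube in $k$, and $\mf{a}/\bar{\mf{a}}=\mf{a}^2/(2)$ is principal. This is a contradiction. The same conclusion holds for $\bar{\mf{a}}$ by conjugation.

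The second assertion follows from Theorem \ref{main}, since $k\subset\Qab\subset\Q(E_{\tors})$. \hfill\qed

\subsubsection{Proof of Example \ref{kummer}}
We apply Theorem \ref{criterion} with $K=\Q$. Fix $\overline{\Q}\subset\C$, with complex conjugation $c$, and fix a prime $p$. Let $\theta_n=2^{1/p^n}$ be the positive real root, and let $\zeta_n=e^{2\pi i/p^n}$. The polynomials $t^{p^n}-2$ are irreducible, so by compactness there is a $\gamma\in G_\Q$ with $\gamma\theta_n=\zeta_n\theta_n$ for all $n$.

The complex conjugation $c'=\gamma c\gamma^{-1}$ fixes $\zeta_n\theta_n$ and inverts $\zeta_n$. Therefore $c'c$ fixes $\zeta_n$ and sends $\theta_n$ to $\zeta_n^2\theta_n$. Its order on our field is thus divisible by $p^\infty$. \hfill\qed

\section{Remarks on the hypotheses}
Condition (\ref{dihedral}) of Theorem \ref{criterion} cannot be replaced by the requirement that $[L:\Qab]$ be divisible by every integer. Suppose that $L\supset\Qab$ is Galois over $\Q$ and that all complex conjugations agree on $L$. Then $u/\bar{u}$ is a root of unity for every unit $u$ of $\calO_L$. If $u$ were congruent to $1+3i$ modulo $9$, this root of unity would be congruent to $1+6i$ modulo $9$. That is impossible, since the only root of unity congruent to $1$ modulo $3$ is $1$. By the proof of Corollary \ref{ring}(ii), the field $L$ is not ray principal.

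This applies to
\[
L=\Qab(z^{1/n}:n\geq1),\qquad z=\frac{3+4i}{5},
\]
because every complex conjugation inverts each $z^{1/n}$ and each root of unity. Comparing with Example \ref{kummer}, we see that two Kummer towers over $\Qab$, each with Galois group $\widehat{\Z}$, can behave differently.

Condition (1) enters through the auxiliary primes. For a single prime $p$, our argument shows that the $p$-primary part of the class group of $K(A[p^\infty])\Qab$ is trivial. It does not determine the class group of $K(A[p^\infty])$ itself, where only finitely many primes ramify. That is a problem in Iwasawa theory which we do not address.

\end{document}
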